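# A short proof of the Karazeris–Matzaris–Velebil final coalgebra theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karazeris, Matzaris and Velebil proved that a finitary endofunctor of a finitely accessible category has a final coalgebra if it satisfies a weak solvability condition and a compactness condition. Their proof uses preorders of truncated cones and A. H. Stone's theorem on inverse limits of compact spaces. We replace that argument by a single application of König's lemma to finite sets. The new argument needs only the first of their infinitely many compactness hypotheses, and so proves a strictly stronger theorem. We also include a direct proof of finality, without modules or coends.

## 1. The theorem

### Setting

Let $\mathcal K$ be a finitely accessible category. Thus $\mathcal K$ has filtered colimits, and it has a small full subcategory $\mathcal F$ of finitely presentable objects such that every object is a filtered colimit of objects of $\mathcal F$. Fix $\mathcal F$, and let $\Phi:\mathcal K\to\mathcal K$ preserve filtered colimits.

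A *complex* $A$ is a sequence of objects $A_n\in\mathcal F$ and maps $a_n:A_n\to\Phi A_{n+1}$, for $n\ge0$. A *morphism* $u:A\to B$ is a sequence of maps $u_n:A_n\to B_n$ with
$$b_nu_n=\Phi(u_{n+1})\,a_n .$$
Complexes form a small category $\mathcal C$. It has a *head* functor $H:\mathcal C\to\mathcal K$, given by $HA=A_0$, and a *shift* $S:\mathcal C\to\mathcal C$, given by $(SA)_n=A_{n+1}$. An *$n$-truncated complex* is defined in the same way, with terms $A_0,\dots,A_n$ only.

For a diagram $D$ in $\mathcal C$, let $D_n$ be the diagram of $n$th terms. The structure maps form a natural transformation $\delta_n:D_n\to\Phi D_{n+1}$.

We write $w:E\to Q$ for a cocone on a diagram $E$ with vertex $Q$. A set of cocones on $E$ is *weakly initial* if every cocone on $E$ has the form $gw$, for some $w$ in the set and some map $g$.

The following conditions are considered in [KMV].

- **(S)** *Strong solvability.* The category $\mathcal C$ is filtered, that is, every finite diagram in $\mathcal C$ has a cocone.
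- **(W)** *Weak solvability.* For every finite diagram $D$ in $\mathcal C$, the diagram $D_0$ has a cocone in $\mathcal F$.
- **(C$_n$)** For every finite nonempty diagram $D$ in $\mathcal C$, its $n$-truncation has a finite weakly initial set of cocones in the category of $n$-truncated complexes.

*Compactness* in [KMV] means that (C$_n$) holds for every $n\ge0$, with nonempty sets. Condition (C$_0$) says only that $D_0$ has a finite weakly initial set of cocones in $\mathcal F$.

**Theorem 1.**

**(a)** *If $\mathcal C$ is nonempty and* (W) *and* (C$_0$) *hold, then $\mathcal C$ is filtered.*

**(b)** *Suppose that $H$ has a colimit $(t_A:A_0\to T)_{A\in\mathcal C}$ in $\mathcal K$, as it does when $\mathcal C$ is filtered. Then there is a unique $\tau:T\to\Phi T$ with*
$$\tau\,t_A=\Phi(t_{SA})\,a_0\qquad(A\in\mathcal C),\tag{1}$$
*and $(T,\tau)$ is a final $\Phi$-coalgebra.*

Nonemptiness of $\mathcal C$ is a standing assumption in [KMV, Assumption 4.10].

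That paper works with a flat module $M$ on a small category $\mathcal A$. To recover its formulation, take $\mathcal K=\mathsf{Flat}(\mathcal A,\mathsf{Set})$ and $\Phi=M\otimes-$, and let $\mathcal F\cong\mathcal A^{op}$ consist of the representables $Ya=\mathcal A(a,-)$. The Yoneda lemma gives $M(a,b)\cong\mathcal K(Yb,\Phi Ya)$, so $\mathcal C\cong\mathsf{Complex}(M)^{op}$.

### Previous results

Complexes and the construction of $T$ are due to Leinster [L1, L2]. He worked with modules satisfying a finiteness condition, and used König's lemma in that setting.

Karazeris, Matzaris and Velebil proved (b) for filtered $\mathcal C$ [KMV, Theorem 4.12], by appeal to the proof of [L1, Theorem 5.11]. Their main result is (a) under the full compactness hypothesis, together with the resulting existence of a final coalgebra [KMV, Theorem 5.14 and Corollary 5.15]. Their proof of (a) has four steps:

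1. Propagate (W) to all truncations.
2. Arrange the truncated cones into an inverse sequence of preorders.
3. Show that the restriction maps send upward-closed sets to upward-closed sets.
4. Topologize the preorders and apply Stone's theorem [St] on compact spaces and closed maps.

I know of no simpler earlier proof at this generality. Existence in the locally finitely presentable case is classical [MP]. Later work such as [AMM] studies the convergence of the terminal-coalgebra chain. That chain needs limits, which $\mathcal K$ may lack.

Numbering and comparisons refer to the arXiv version of [KMV]. I have seen only the abstract of the journal version, which also announces a final coalgebra for every finitary endofunctor of linear orders.

### What is new

The main contribution is the proof of (a) in Section 2, which needs none of the four steps. It chooses a cocone at each level first and the connecting maps afterwards. Truncations never appear, and the hypotheses (C$_n$) for $n\geq1$ are dropped. Example 7 shows that this strictly enlarges the scope of the theorem.

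The proof of (b) in Section 3 follows Leinster's strategy of resolutions. It is shortened by working directly in $\mathcal K$. There one lemma gives both the existence and the comparison of resolutions, and no analysis of equality in a coend is needed.

Sections 2 and 3 are the whole proof. Section 4 contains consequences and examples.

### Facts used

We use **König's lemma**: an inverse sequence $W_0\leftarrow W_1\leftarrow\cdots$ of nonempty finite sets has nonempty limit. We also use two basic facts about an object $X$ of $\mathcal K$ (see [AR, Chapter 2]).

**(P1)** The category $\mathcal F/X$ is filtered, and its objects $q:Q\to X$ form a colimit cocone. In particular, any cocone with vertex $X$ on a finite diagram in $\mathcal F$ factors through a cocone with vertex in $\mathcal F$.

**(P2)** Let $P\in\mathcal F$. Every map $P\to\Phi X$ factors through $\Phi q$ for some $(Q,q)\in\mathcal F/X$. If two maps $P\to\Phi Q$ become equal after $\Phi q$, then they become equal after $\Phi v$ for some $v:(Q,q)\to(Q',q')$ in $\mathcal F/X$.

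For flat functors, (P1) is the definition of flatness together with the density of the representables. Fact (P2) says that $\mathcal K(P,\Phi-)$ preserves the filtered colimit in (P1).

## 2. Proof of Theorem 1(a)

**Lemma 2.** *Let $D$ be a finite, possibly empty, diagram in $\mathcal C$. If each $D_n$ has a nonempty finite weakly initial set $W_n$ of cocones in $\mathcal F$, then $D$ has a cocone in $\mathcal C$.*

*Proof.* For $w\in W_{n+1}$, the composite $\Phi(w)\,\delta_n$ is a cocone on $D_n$ in $\mathcal K$. By (P1) it factors through a cocone in $\mathcal F$, and hence through a member of $W_n$. Choose one such member and call it $\pi_n(w)$.

Apply König's lemma to the functions $\pi_n:W_{n+1}\to W_n$. It gives cocones $w_n:D_n\to B_n$ in $W_n$ with $\pi_n(w_{n+1})=w_n$ for all $n$. By the definition of $\pi_n$, there are maps $b_n:B_n\to\Phi B_{n+1}$ with
$$b_nw_n=\Phi(w_{n+1})\,\delta_n .$$
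These equations say that $(w_n)$ is a cocone from $D$ to the complex $(B_n,b_n)$. ∎

Now assume the hypotheses of (a). The empty diagram has a cocone because $\mathcal C$ is nonempty. If $D$ is finite and nonempty, then $D_n=(S^nD)_0$. So $D_n$ has a finite weakly initial set of cocones by (C$_0$), and this set is nonempty by (W). Lemma 2 gives a cocone on $D$. This proves (a). ∎

## 3. Proof of Theorem 1(b)

Regard a coalgebra $e:X\to\Phi X$ as a constant sequence. Thus a *morphism* $r:A\to X$ from a complex is a sequence of maps $r_n:A_n\to X$ with $e\,r_n=\Phi(r_{n+1})\,a_n$.

**Lemma 3.** *Let $D$ be a finite, possibly empty, diagram in $\mathcal C$, and let $r:D\to X$ be a cocone to a coalgebra $(X,e)$. Every factorization of $r_0$ as*
$$D_0\xrightarrow{u_0}B_0\xrightarrow{s_0}X,\qquad B_0\in\mathcal F,$$
*extends to a factorization of $r$ as $D\xrightarrow{u}B\xrightarrow{s}X$ with $B\in\mathcal C$.*

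*Proof.* Suppose that the factorization $r_n=s_nu_n$ has been constructed. By (P1), write $r_{n+1}=s_{n+1}u_{n+1}$, where $u_{n+1}$ is a cocone with vertex $B_{n+1}\in\mathcal F$. We may replace $(B_{n+1},s_{n+1})$ by any object of $\mathcal F/X$ to which it maps, composing the maps already chosen accordingly.

By (P2) and the filteredness of $\mathcal F/X$, such a replacement gives a map $b_n:B_n\to\Phi B_{n+1}$ with $e\,s_n=\Phi(s_{n+1})\,b_n$. Then
$$\Phi(s_{n+1})\,b_nu_n=e\,r_n=\Phi(r_{n+1})\,\delta_n=\Phi(s_{n+1})\,\Phi(u_{n+1})\,\delta_n .$$
By (P2), one further replacement for each of the finitely many objects of $D$ makes $b_nu_n=\Phi(u_{n+1})\,\delta_n$. This completes the inductive step. ∎

**The structure map.** The maps $\Phi(t_{SA})\,a_0$ form a cocone on $H$, because $a_0:HA\to\Phi HSA$ is natural in $A$. So (1) defines a unique $\tau$.

**A map from each coalgebra.** Let $(X,e)$ be a coalgebra, and let $f:P\to X$ with $P\in\mathcal F$. A *resolution* of $f$ is a morphism $r:A\to X$ from a complex with $A_0=P$ and $r_0=f$. One exists, by Lemma 3 with $D$ empty.

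Given two resolutions $A\to X\leftarrow A'$ of $f$, apply Lemma 3 to the discrete diagram $\{A,A'\}$, with $u_0=(1_P,1_P)$ and $s_0=f$. It gives morphisms $A\to B\leftarrow A'$ that are identities on heads. Hence $t_A=t_B=t_{A'}$, so $\bar f:=t_A$ depends only on $f$.

Let $g:P'\to P$ be a map in $\mathcal F$. Replacing $(A_0,a_0,r_0)$ by $(P',a_0g,fg)$ gives a resolution of $fg$, whose complex maps to $A$ by $(g,1,1,\dots)$. Therefore $\overline{fg}=\bar f g$. By (P1), the cocone $(\bar f)$ induces a map $h_X:X\to T$, and
$$h_X\,r_0=t_A\qquad\text{for every morphism } r:A\to X.\tag{2}$$
Every object of $\mathcal F/X$ occurs as some $r_0$, so the maps $r_0$ are jointly epic.

**It is a homomorphism.** For $r:A\to X$, apply (2) to $r$ and to its shift $SA\to X$:
$$\tau h_Xr_0=\tau t_A=\Phi(t_{SA})\,a_0=\Phi(h_Xr_1)\,a_0=\Phi(h_X)\,e\,r_0 .$$
Hence $\tau h_X=\Phi(h_X)\,e$.

**It is the only one.** By (1), the sequence $(t_{S^nA})_n$ is a morphism $A\to T$. So (2) gives $h_Tt_A=t_A$ for all $A$, and therefore $h_T=1_T$.

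Let $k:X\to T$ be any homomorphism. For $r:A\to X$, the composite $kr$ is a morphism $A\to T$. By (2),
$$k\,r_0=h_T\,k\,r_0=t_A=h_X\,r_0 .$$
Hence $k=h_X$. This proves (b). ∎

## 4. Consequences and examples

The hypothesis of Lemma 2 concerns only diagrams in $\mathcal F$. It can therefore be checked for all functors at once.

**Corollary 4.** *Suppose that $\mathcal K$ has a terminal object and that every finite diagram in $\mathcal F$ has a finite weakly initial set of cocones in $\mathcal F$. Then every finitary endofunctor of $\mathcal K$ has a final coalgebra.*

*Proof.* The terminal object and (P1) show that these sets are nonempty. So Lemma 2 applies to every finite diagram in $\mathcal C$, including the empty one. Now use Theorem 1(b). ∎

The condition on $\mathcal F$ is the one studied by Beke, Karazeris and Rosický [BKR]. The corollary covers two known cases.

- In a locally finitely presentable category, let $\mathcal F$ represent all finitely presentable objects, and use the colimit cocone.
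- For linear orders and monotone maps, use the jointly surjective cocones. A finite diagram of finite chains has only finitely many of these up to isomorphism.

The next two statements recover the equivalences of [KMV, Corollary 6.6] under weaker hypotheses.

**Corollary 5.** *The category $\mathcal C$ is filtered if and only if $H$ has a colimit in $\mathcal K$. For $\mathcal K=\mathsf{Flat}(\mathcal A,\mathsf{Set})$, this holds if and only if the colimit of $H$ in $[\mathcal A,\mathsf{Set}]$ is flat.*

*Proof.* If $\mathcal C$ is filtered, the colimit exists. Conversely, suppose that the colimit $T$ exists, and let $D$ be a finite diagram in $\mathcal C$. The morphisms $(t_{S^nA})_n:A\to T$ form a cocone on $D$. Its head factors through $\mathcal F$ by (P1), so Lemma 3 gives a cocone on $D$ in $\mathcal C$.

For the second assertion, a filtered colimit of representables is flat. Conversely, if the colimit in $[\mathcal A,\mathsf{Set}]$ is flat, it is also a colimit in the full subcategory $\mathcal K$. ∎

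**Corollary 6.** *Suppose that $\mathcal C$ is nonempty, that* (C$_0$) *holds, and that there is a natural transformation $\eta:\mathrm{Id}\to\Phi$. Then* (W), (S) *and the existence of a final coalgebra are equivalent.*

*Proof.* By Theorem 1, it remains to derive (W) from the existence of a final coalgebra. We argue as in [KMV, Theorem 6.3]. Every map $P\to P'$ in $\mathcal F$ is a homomorphism $(P,\eta_P)\to(P',\eta_{P'})$. So the unique homomorphisms into the final coalgebra form a cocone on any diagram in $\mathcal F$. Now apply (P1). ∎

**Example 7 (Theorem 1 applies beyond the compact case).** Let $R=\mathbb Z/4$. Let $\mathcal K$ be the category of flat $R$-modules, which by Lazard's theorem are the filtered colimits of the modules $R^k$. Take $\mathcal F=\{R^k:k\geq0\}$.

A finite diagram in $\mathcal F$ has a colimit $N$ among all $R$-modules, and $N$ is a finite module. Every map $N\to R^k$ factors through the evaluation map $N\to R^{\mathrm{Hom}(N,R)}$. Thus the diagram has a one-element weakly initial set of cocones in $\mathcal F$. The zero complex always exists, so the hypotheses of Theorem 1(a) hold for every finitary $\Phi$.

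However, (C$_1$) fails when $\Phi$ is constant at a free module $V$ with basis $v_1,v_2,\dots$. Let $A$ be the complex with $A_0=R$, with $A_n=0$ for $n>0$, and with zero structure maps. Consider the parallel pair $2,0:A\rightrightarrows A$. A cocone on its 1-truncation consists of objects $B_0,B_1\in\mathcal F$, a map $b:B_0\to V$, and an element $x\in B_0$ with $2x=0$ and $b(x)=0$. For each $i$ there is such a cocone $c_i$, given by
$$B_0=R,\qquad B_1=0,\qquad b(1)=2v_i,\qquad x=2 .$$

Suppose that $c_i$ factors through a cocone $(B_0,B_1,b,x)$. Then there is a map $g:B_0\to R$ with $g(x)=2$ and $b(z)=2g(z)v_i$ for all $z$. Since $B_0$ is free and $2x=0$, we have $x=2y$ for some $y$. Then $g(y)$ is odd, so the image of $b$ is $\{0,2v_i\}$. Hence at most one $c_i$ factors through any given cocone, and no finite set of cocones is weakly initial.

**Example 8 ((C$_0$) cannot be omitted).** Let $\mathcal K=\mathcal F$ be the poset
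$$p,\,q\;<\;\cdots<c_2<c_1<c_0,$$
with $p$ and $q$ incomparable. Every directed subset has a greatest element. So $\mathcal K$ is finitely accessible, and every monotone self-map is finitary.

Let $\Phi$ fix $p$ and $q$ and send $c_n$ to $c_{n+1}$. The constant sequence at $p$ is a complex, and (W) holds because $c_0$ is the greatest element. The only coalgebras are $p$ and $q$, and neither is final.

## References

[AMM] J. Adámek, S. Milius and L. S. Moss, *Terminal coalgebras for finitary functors*, CALCO 2025, LIPIcs 342, 3:1–3:16.

[AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[BKR] T. Beke, P. Karazeris and J. Rosický, *When is flatness coherent?*, Communications in Algebra 33 (2005).

[KMV] P. Karazeris, A. Matzaris and J. Velebil, *Final coalgebras in accessible categories*, arXiv:0905.4883 (2009). Journal version: Mathematical Structures in Computer Science 21 (2011).

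[L1] T. Leinster, *A general theory of self-similarity I*, arXiv:math/0411344 (2004).

[L2] T. Leinster, *A general theory of self-similarity*, Advances in Mathematics 226 (2011); arXiv:1010.4474.

[MP] M. Makkai and R. Paré, *Accessible Categories: The Foundations of Categorical Model Theory*, Contemporary Mathematics 104, American Mathematical Society, 1989.

[St] A. H. Stone, *Inverse limits of compact spaces*, General Topology and its Applications 10 (1979), 203–211.
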